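\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Lam}{\mathcal L}

\title{Nonconvex Hamilton-Jacobi equations in analytic media:\\ a counterexample of least dimension and an arithmetic criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic homogenization of coercive nonconvex Hamilton-Jacobi equations in $\R^n$, $n\ge2$, can fail when the medium is a real-analytic, uniquely ergodic action on the torus of dimension $n+2$. It cannot fail for a smooth, locally free, volume-preserving ergodic action on a closed manifold of smaller dimension. The potential in our example is the cosine of a function with quasi-periodic gradient. In the family of media to which it belongs, failure is possible if and only if the frequency vector has two distinct Liouville directions.
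\end{abstract}

\section*{Introduction}

Let $(\tau_x)_{x\in\R^n}$ be an ergodic measure-preserving action on a probability space $(\Omega,\PP)$, and let $H(p,\omega)$ be Lipschitz and coercive in $p$. We study the viscosity solution $u^\epsilon$ of
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
\partial_t u+H(Du,\tau_{x/\epsilon}\,\omega)=0 & \text{in } \R^n\times(0,+\infty),\\
u(x,0)=p_0\cdot x & \text{in } \R^n.
\end{array}\right.
\end{equation}
The equation \emph{homogenizes} if, for every $p_0$, almost surely, $u^\epsilon$ converges locally uniformly to $p_0\cdot x-t\bar H(p_0)$ for some constant $\bar H(p_0)$. Convergence for general initial data then follows (see Davini and Kosygina \cite{DK17}).

No convexity is needed when the medium is periodic (Lions, Papanicolaou and Varadhan \cite{LPV}, Evans \cite{E92}), almost periodic (Ishii \cite{I00}), or one-dimensional (Armstrong, Tran and Yu \cite{ATY}, Gao \cite{G16}). In general ergodic media, homogenization holds for convex Hamiltonians (Souganidis \cite{S99}, Rezakhanlou and Tarver \cite{RT00}) and for level-set convex ones (Armstrong and Souganidis \cite{AS13}). Ziliotto \cite{Z17} showed that it may fail otherwise. His Hamiltonian can be written as $h_0(p)-V(\omega)$, where $1\le V\le2$ and
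\begin{equation}\label{h0}
h_0(p):=|p_2|-|p_1|+2(|p_1|-5)_+ .
\end{equation}
For $p_0=0$, the lower and upper limits of $u^\epsilon(0,1,\omega)$ are $1$ and $2$. Feldman and Souganidis \cite{FS17} extended the example to every Hamiltonian with a strict saddle point, Feldman, Fermanian and Ziliotto \cite{FFZ} to viscous equations, and Jin \cite{J26} to viscous quasiconvex equations. All these media are built from infinitely many independent random variables, which serve to plant thin obstacles of every length.

We prove that the failure already occurs when $\Omega$ is a torus and both $\tau$ and $H$ are real-analytic. The potential has the form
\[
\tfrac32+\tfrac12\cos2\pi\big(\theta+\Phi(x)\big),
\]
where $D\Phi$ is small, analytic and quasi-periodic with $n+1$ frequencies. If $\Phi$ itself were quasi-periodic, Ishii's theorem would apply. No obstacle is planted: the failure comes from infinitely many weak laminations whose effects do not average out. The result is sharp in two respects. The dimension $n+2$ of $\Omega$ is the least possible, and we determine exactly which frequency vectors allow such an example. The extreme values $1$ and $2$ are reached here only up to an arbitrarily small error. A second example, explicit and of dimension five, reaches them exactly.

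Section 1 describes the media and states the results, and Section 2 proves them. Section 3 presents the second example, whose correlations vanish beyond a fixed distance.

\section{Construction of the media}

\subsection{Modulated phases}

A \emph{smooth medium} is a closed connected manifold $\Omega$ with a smooth, locally free action $\tau$ of $\R^n$ that preserves an ergodic probability $\PP$ given by a smooth volume form. A \emph{Hamiltonian} on it is a Lipschitz map $H:\R^n\times\Omega\to\R$ such that $\min_\omega H(p,\omega)\to+\infty$ as $|p|\to\infty$.

We treat two regularity classes at once, $C^\infty$ and real-analytic. Fix one of them. A \emph{rate} is a decreasing function $\psi:[0,\infty)\to(0,\infty)$ which decays faster than every power in the $C^\infty$ case, and exponentially in the analytic case. A function on a torus belongs to the class if and only if its Fourier coefficients are bounded by a rate.

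Write $\T=\R/\Z$ and $e(s)=\exp(2\pi is)$. Let $n\ge2$ and $\alpha\in\R^n\setminus\mathbb Q^n$. For $x\in\R^n$ and $k=(m,q)\in\Z^n\times\Z$, set
\[
Ax:=(x,\alpha\cdot x)\in\R^{n+1},\qquad \lambda(k):=m+q\alpha\in\R^n .
\]
Then $k\cdot Ax=\lambda(k)\cdot x$, and $\lambda(k)\ne0$ for $k\neq0$. Hence the action $z\mapsto z+Ax$ on $\T^{n+1}$ is uniquely ergodic.

A \emph{modulation} is a map $F:\T^{n+1}\to\R^n$ of the chosen class, with mean zero, such that $x\mapsto F(z+Ax)$ is a gradient for every $z$. Let $\Phi(\cdot,z)$ be its primitive vanishing at $0$. On $\Omega=\T^{n+1}\times\T$, define
\begin{equation}\label{action}
\tau_x(z,\theta):=\big(z+Ax,\ \theta+\Phi(x,z)\big).
\end{equation}
This is a locally free action of the chosen class, and it preserves the Lebesgue measure $\PP$. We call $F$ \emph{ergodic} if $\PP$ is ergodic. These actions are multiparameter versions of the skew products studied by Furstenberg \cite{F61}, from whom we borrow the use of lacunary series over Liouville frequencies.

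\subsection{Liouville directions}

A line $D\subset\R^n$ through the origin is a \emph{Liouville direction} of $\alpha$ if there are a rate $\psi$ and a sequence $k_j\in\Z^{n+1}$ such that
\[
|k_j|\to\infty,\qquad |\lambda(k_j)|\le\psi(|k_j|),\qquad \R\lambda(k_j)\to D .
\]
Almost every $\alpha$ has no Liouville direction, whereas for a dense $G_\delta$ set of $\alpha$ every line is one.

For explicit examples, let $Q_1=2$, $Q_{j+1}=2^{Q_j}$ and $\alpha=\sum_j y_j/Q_j$, where $y_j\in\Z^n\setminus\{0\}$ grows at most polynomially. By Liouville's argument, a rational vector with denominator $q$ that is not a partial sum is at distance at least $cq^{-3}$ from $\alpha$. So, in both classes, the Liouville directions are the limit points of the lines $\R y_j$. In the plane, alternating $(1,0)$ and $(0,1)$ gives the two axes. Taking $y_j=(j,1)$ gives a single direction, although the action has no period.

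\subsection{Main results}

A Lipschitz coercive function $h:\R^n\to\R$ has a \emph{saddle} along the lines $D^+$ and $D^-$ if there are $v^\pm\in D^\pm$ such that
\begin{equation}\label{saddle}
h(rv^+)\ge0\ge h(rv^-)\ \text{ for } |r|\le1,\qquad h(\pm v^+)\ge1,\qquad h(\pm v^-)\le-1 .
\end{equation}
This is a normalized form of the condition in \cite{FS17}. The function $h_0$ has a saddle along the coordinate axes. So does the analytic function $10(\sqrt{1+|p|^2}-1)-20(1-\exp(-p_1^2))$, along the first two axes of $\R^n$. A linear change of variables gives an analytic example for any two distinct lines. Throughout the paper,
\[
f(\theta):=\tfrac32+\tfrac12\cos2\pi\theta .
\]

\begin{theorem}\label{main}
Let $n\ge2$ and $\alpha\in\R^n\setminus\mathbb Q^n$. In each of the two regularity classes, the following hold.
\begin{enumerate}[(i)]
\item Suppose that $\alpha$ has two distinct Liouville directions, and let $h$ have a saddle along them. For every $\eta>0$ there is a modulation $F$, with $\|F\|_\infty\le\eta$, such that the action \eqref{action} is uniquely ergodic and the solution of \eqref{HJ} with $H(p,z,\theta)=h(p)-f(\theta)$ and $p_0=0$ satisfies
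\[
\liminf_{\epsilon\to0}u^\epsilon(0,1,\omega)\le1+\eta\quad\text{and}\quad\limsup_{\epsilon\to0}u^\epsilon(0,1,\omega)\ge2-\eta\qquad\PP\text{-almost surely}.
\]
\item Suppose that $\alpha$ has at most one Liouville direction. Then, for every ergodic modulation and every Hamiltonian, \eqref{HJ} homogenizes, uniformly in $\omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{dim}
On a smooth medium of dimension at most $n+1$, equation \eqref{HJ} homogenizes for every Hamiltonian, uniformly in $\omega$. Hence, for $n\ge2$, the least dimension of a smooth medium on which homogenization can fail is $n+2$.
\end{theorem}

In particular, the Hamiltonian $h_0(p)-f(\theta)$ fails to homogenize over an analytic, uniquely ergodic action of $\R^2$ on $\T^4$.

\section{Proof of the theorems}

\subsection{Rescaling and conventions}\label{conv}

Let $u$ be the solution of \eqref{HJ} for $\epsilon=1$. Then
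\[
u^\epsilon(x,t,\omega)=p_0\cdot x+\epsilon\,u(0,t/\epsilon,\tau_{x/\epsilon}\omega).
\]
Homogenization, uniformly in $\omega$, therefore follows if $u(0,T,\cdot)/T$ converges uniformly to a constant for each $p_0$. Since $u$ is Lipschitz in $x$, uniformly in time, the lower and upper limits of $u(0,T,\omega)/T$ are invariant, hence almost surely constant.

Let $L\geq1$ be a Lipschitz constant of $H$, and set $h_*=\min_\omega H(\cdot,\omega)$ and $h^*=\max_\omega H(\cdot,\omega)$. A function $G(p,\dots)$ is \emph{admissible} if it is Lipschitz in all its variables, $L$-Lipschitz in $p$, and satisfies $h_*(p)\le G\le h^*(p)$. Unless stated otherwise, $C$ depends only on $n$, $L$, $h_*$, $h^*$ and $p_0$. For an admissible Hamiltonian, the comparison principle holds with speed of propagation $L$, and the solution with datum $p_0\cdot x$ is $C$-Lipschitz in $(x,t)$.

We use the following facts from \cite{LPV,E92}. If $G(p,y)$ is admissible and periodic in $y$, there is a unique constant $\bar G(p)$ for which $G(p+Dw,y)=\bar G(p)$ has a periodic solution $w$, called a corrector. If $G(p+Dw,y)=E$ has a periodic supersolution (resp.\ subsolution), then $\bar G(p)\ge E$ (resp.\ $\bar G(p)\le E$). Thus $\bar G(p)$ lies between the extrema of $G(p,\cdot)$, and $\bar G$ inherits the Lipschitz constants of $G$ in $p$ and in any parameter.

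\subsection{Idea of the proof}

The phase $\Phi$ is essentially a sum of plane waves with widely separated wavelengths. They can be homogenized one after the other, starting with the shortest. This gives Hamiltonians $G_j(p,\theta)$, where $\theta$ stands for the phase carried by the remaining waves. The question is whether $G_j$ eventually forgets $\theta$.

In the game attached to $h_0$ in \cite{Z17}, the minimizer governs vertical motion and the maximizer governs horizontal motion. A wave of amplitude $a$ with horizontal layers thus lets the minimizer shift the phase by any amount in $[-a,a]$. A wave with vertical layers gives the same right to the maximizer. If the two types alternate and longer waves have smaller amplitudes, each player can undo the last move of the other. Then $-G_j(0,\theta)$ stays close to $f(\theta)$ forever. Yet the medium is ergodic if the squared amplitudes have an infinite sum.

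If instead the directions of the waves converge, the gradients of the successive correctors form a bounded martingale that moves almost along a line. It is nearly constant over long ranges of scales, during which the phase becomes uniformly distributed. This forces $G_j$ to forget $\theta$.

\subsection{Removing one scale}

The first lemma is a variant of the estimate of Capuzzo-Dolcetta and Ishii \cite{CDI}, proved with the perturbed test function of \cite{E92}. We need its constant to be independent of time and of the regularity in the fast variable.

\begin{lemma}\label{avg}
Let $G(p,y,x)$ be admissible, $\gamma$-Lipschitz in $x$, and periodic in $y$ under a cubic lattice of side $P$ and arbitrary orientation. Let $\bar G(p,x)$ be its effective Hamiltonian with $x$ frozen. Let $u$ and $\bar u$ solve
\[
\partial_tu+G(Du,x,x)=0,\qquad\partial_t\bar u+\bar G(D\bar u,x)=0,
\]
with datum $p_0\cdot x$. Then, for every $\ell\ge P$,
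\[
|u-\bar u|(x,t)\le C\ell+C\big(\sqrt{P/\ell}+\gamma\ell\big)\,t .
\]
\end{lemma}

\begin{proof}
Write $X=(x,t)$. Fix $T>0$ and $0<\beta<\sqrt{P/\ell}$. Let $\kappa=C_1(\sqrt{P/\ell}+\gamma\ell)$, with $C_1$ to be chosen. The function
\[
u(X)-\bar u(X')-\frac{|X-X'|^2}{2\ell}-\kappa t-\beta\sqrt{1+|x|^2}
\]
attains its maximum $M$ over $(\R^n\times[0,T])^2$ at some $(X_0,X_0')$. As $\bar u$ is $C$-Lipschitz, the vector $(p,a):=(X_0-X_0')/\ell$ has norm at most $C$. Let $w$ be a corrector of $G(\cdot,\cdot,x_0')$ at $p$. It is $C$-Lipschitz by coercivity, so we may assume that $|w|\le CP$. Put
\[
\phi(X):=\frac{|X-X_0'|^2}{2\ell}+\kappa t+\beta\sqrt{1+|x|^2}+\frac{|X-X_0|^2}{\ell}.
\]
We have $(u-\phi)(X)\le(u-\phi)(X_0)-|X-X_0|^2/\ell$. Hence $u-\phi-w$ attains its maximum over $\R^n\times[0,T]$ at a point $X_1$ with $|X_1-X_0|\le C\sqrt{P\ell}$.

Suppose that $t_0'>0$ and $t_1>0$. Since $\bar u$ is a supersolution, $a+\bar G(p,x_0')\ge0$. Near $X_1$, the vector $(D\phi,\partial_t\phi)$ is within $C\sqrt{P/\ell}$ of $(p,a+\kappa)$, and $|x-x_0'|\le C\ell$. There, in the viscosity sense,
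\[
\partial_t(\phi+w)+G(D(\phi+w),x,x)\ge a+\kappa+\bar G(p,x_0')-C\big(\sqrt{P/\ell}+\gamma\ell\big),
\]
which is positive if $C_1$ is large enough. A strict supersolution cannot touch $u$ from above at a time in $(0,T]$, so this is a contradiction.

Thus $t_0'=0$ or $t_1=0$. In both cases $t_0\le C\ell$, so $M\le u(X_0)-\bar u(X_0')\le C\ell$. Letting $\beta\to0$ gives $u-\bar u\le C\ell+\kappa t$. The opposite bound follows by exchanging maxima and minima.
\end{proof}

Let $G(p,\theta)$ be admissible and $L$-Lipschitz in $\theta\in\T$. Given a unit vector $d$ and a smooth $g:\T\to\R$, define the \emph{lamination} $\Lam_{d,g}G(p,\theta)$ as the unique constant $E$ for which
\begin{equation}\label{cell}
G\big(p+w'(s)d,\ \theta+g(s)\big)=E
\end{equation}
has a $1$-periodic solution $w$. It is again admissible and $L$-Lipschitz in $\theta$, and
\begin{equation}\label{between}
\min_sG(p,\theta+g(s))\le\Lam_{d,g}G(p,\theta)\le\max_sG(p,\theta+g(s)).
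\end{equation}

Consider now a modulation of the form
\begin{equation}\label{waves}
F(z)=\sum_{j\ge1}g_j'(k_j\cdot z)\,\lambda_j,\qquad\lambda_j:=\lambda(k_j),
\end{equation}
and set
\[
P_j:=\frac1{|\lambda_j|},\quad d_j:=P_j\lambda_j,\quad\gamma_j:=\sum_{i\ge j}|\lambda_i|\,\|g_i'\|_\infty,\quad\theta_j(z,\theta):=\theta-\sum_{i<j}g_i(k_i\cdot z).
\]
Each $\theta_j$ is uniformly distributed under $\PP$. The map $x\mapsto\theta_j(\tau_x\omega)$ is $\gamma_j$-Lipschitz, and
\[
\theta_j(\tau_x\omega)=\theta_{j+1}(\tau_x\omega)+g_j(k_j\cdot z+\lambda_j\cdot x).
\]
Suppose that $G_{j+1}=\Lam_{d_j,g_j}G_j$, and let $u_j$ solve
\begin{equation}\label{uj}
\partial_tu_j+G_j\big(Du_j,\theta_j(\tau_x\omega)\big)=0,\qquad u_j(x,0)=p_0\cdot x .
\end{equation}
The effective Hamiltonian of $y\mapsto G_j(p,\theta+g_j(k_j\cdot z+\lambda_j\cdot y))$ is $G_{j+1}(p,\theta)$. Lemma \ref{avg}, with $\ell=P_j/\sigma^2$, gives for all $\omega$
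\begin{equation}\label{step}
|u_j-u_{j+1}|\le C\big(P_j\sigma^{-2}+\sigma t\big)\qquad\text{whenever } 0<\sigma\le1 \text{ and } P_j\gamma_{j+1}\le\sigma^3 .
\end{equation}

\subsection{Two Liouville directions}

This subsection proves Theorem \ref{main}(i). Let $\varphi:\T\to[1,2]$ be continuous and let $\kappa\ge0$. We say that $G$ has property $S(\varphi,\kappa)$ if, for all $\theta\in\T$ and $|r|\le1$,
\begin{align*}
G(rv^+,\theta)&\ge-\varphi(\theta)-\kappa,& G(\pm v^+,\theta)&\ge-1-\kappa,\\
G(rv^-,\theta)&\le-\varphi(\theta)+\kappa,& G(\pm v^-,\theta)&\le-2+\kappa .
\end{align*}
This implies $|G(0,\theta)+\varphi(\theta)|\le\kappa$. By \eqref{saddle}, $G_1(p,\theta):=h(p)-f(\theta)$ has property $S(f,0)$.

\begin{lemma}\label{move}
Let $G$ have property $S(\varphi,\kappa)$, let $g(s)=a\cos2\pi s$ with $a>0$, and let $v$ be a positive multiple of $d$.
\begin{enumerate}[(a)]
\item If $|v-v^+|\le\sigma$, then $\Lam_{d,g}G$ has property $S(\tilde\varphi,\kappa+2L\sigma)$ with $\tilde\varphi(\theta)=\min_{|b|\le a}\varphi(\theta+b)$.
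\item If $|v-v^-|\le\sigma$, the same holds with $\tilde\varphi(\theta)=\max_{|b|\le a}\varphi(\theta+b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider (a). All the inequalities follow from \eqref{between}, except the first one for $|r|<1$. Let $s_0$ minimize $\varphi(\theta+g(\cdot))$. Let $W$ be a $1$-periodic piecewise affine function with $r+W'=\pm1$, whose only convex corner modulo $1$ is at $s_0$. We test $w=|v|W$ in \eqref{cell} with $p=rv$, so that $p+w'd=(r+W')v$.

On the affine pieces, the value of $G$ is at least $-1-\kappa-L\sigma$, and $-1\ge-\tilde\varphi(\theta)$. At $s_0$, a test function from below gives a gradient $r'v$ with $|r'|\le1$, and the value of $G$ is at least $-\tilde\varphi(\theta)-\kappa-L\sigma$. At a concave corner there is no test function from below. So $w$ is a supersolution, and $\Lam_{d,g}G(rv,\theta)\ge-\tilde\varphi(\theta)-\kappa-L\sigma$. Replacing $rv$ by $rv^+$ costs at most $L\sigma$.

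For (b), place the concave corner of $W$ at a maximizer of $\varphi(\theta+g(\cdot))$. Since $-2\le-\tilde\varphi$, the same verification shows that $w$ is a subsolution at level $-\tilde\varphi(\theta)+\kappa+L\sigma$.
\end{proof}

\medskip\noindent\textbf{Step 1: choice of the waves.}
Let $\rho\in(0,1)$, and set
\[
a_j:=\rho/\sqrt j,\qquad g_j(s):=a_j\cos2\pi s,\qquad\sigma_j:=\rho2^{-j}.
\]
Let $\psi$ be a rate that serves for both Liouville directions. We choose $k_1,k_2,\dots$ successively, so that:
\begin{itemize}
\item $|\lambda_j|\le\psi(|k_j|)$ and $|\lambda_j|\le|\lambda_{j-1}|/2$, with the convention $|\lambda_0|=1$;
\item a positive multiple of $\lambda_j$ is within $\sigma_j$ of $v^+$ if $j$ is odd, and of $v^-$ if $j$ is even.
\end{itemize}
At each step, there are such $k_j$ of arbitrarily large norm. Formula \eqref{waves} then defines a modulation of the chosen class, with $\gamma_j\le4\pi\rho|\lambda_j|$ and $\|F\|_\infty\le2\pi\rho$. In particular, by taking $|k_j|$ large we can impose on $\gamma_j$ any positive upper bound that depends only on $k_1,\dots,k_{j-1}$. For $j\ge2$, we impose
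\begin{equation}\label{sep}
P_{j-1}\gamma_j\le\sigma_{j-1}^3\quad\text{and}\quad T_j\gamma_j\le\rho,\qquad\text{where }T_j:=\frac1\rho\sum_{i<j}P_i\sigma_i^{-2}.
\end{equation}
Two more requirements are added in the next step.

\medskip\noindent\textbf{Step 2: unique ergodicity.}
For $(k,l)\in\Z^{n+1}\times\Z$, factor the character $\chi(z,\theta)=e(k\cdot z+l\theta)$ as
\[
\chi=E_j\cdot e(l\theta_j),\qquad E_j(z):=e\Big(k\cdot z+l\sum_{i<j}g_i(k_i\cdot z)\Big),
\]
and let $I_j=\int E_j\,dz$. The action on $\T^{n+1}$ is uniquely ergodic. So there is $R_j$, depending only on $k_1,\dots,k_{j-1}$, such that the average of $E_j(z+Ax)$ over $|x|\le R_j$ is within $1/j$ of $I_j$, for all $z$ and all $|k|,|l|\le j$. We require
\[
\gamma_jR_j\le j^{-2},\qquad\Big|I_{j+1}-I_j\int_\T e(lg_j)\Big|\le2^{-j}\quad\text{for }|k|,|l|\le j .
\]
The second condition holds for large $|k_j|$ by the Riemann-Lebesgue lemma.

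If $l\ne0$, then $|\int_\T e(lg_j)|\le1-a_j^2$ for large $j$. Since $\sum a_j^2=\infty$, it follows that $I_j\to0$. If $l=0$ and $k\ne0$, then $I_j=0$. For large $j$ and every $\omega$, the average of $\chi(\tau_x\omega)$ over $|x|\le R_j$ has modulus at most $|I_j|+(1+2\pi)/j$. Hence every invariant probability annihilates all nontrivial characters, and so equals $\PP$.

\medskip\noindent\textbf{Step 3: the phase is not forgotten.}
Let $G_{j+1}=\Lam_{d_j,g_j}G_j$. By Lemma \ref{move}, $G_j$ has property $S(f_j,2L\rho)$, where
\[
f_{j}(\theta)=\operatorname*{opt}_{|b_{j-1}|\le a_{j-1}}\cdots\operatorname*{opt}_{|b_1|\le a_1}f(\theta+b_{j-1}+\dots+b_1).
\]
Here ``opt'' is a minimum for odd indices and a maximum for even ones. This is the value of a finite game with alternating moves. Since $a_i\ge a_{i+1}$, either player may always answer $b_i=-b_{i+1}$, and play $0$ if he moves first. The total shift is then at most $a_1=\rho$ in absolute value. Therefore $|f_j-f|\le\pi\rho$, and
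\[
|G_j(0,\theta)+f(\theta)|\le C\rho\qquad\text{for all } j \text{ and } \theta .
\]

\medskip\noindent\textbf{Step 4: conclusion.}
We have $u=u_1$. Summing \eqref{step} and using \eqref{sep} gives $|u-u_j|(0,T_j)\le C\rho T_j$. On the ball $|x|\le LT_j$, the Hamiltonian of \eqref{uj} differs from $G_j(\cdot,\theta_j(\omega))$ by at most $L^2\gamma_jT_j\le L^2\rho$. By finite speed of propagation and Step 3,
\[
\Big|\frac{u(0,T_j,\omega)}{T_j}-f(\theta_j(\omega))\Big|\le C\rho\qquad\text{for all } \omega \text{ and } j\ge2 .
\]
The events $\{f(\theta_j)\le1+\rho\}$ all have the same positive probability, so with positive probability infinitely many of them occur. As $T_j\to\infty$, the almost sure constant $\liminf_Tu(0,T,\omega)/T$ is at most $1+C\rho$. The events $\{f(\theta_j)\ge2-\rho\}$ show likewise that the upper limit is at least $2-C\rho$. Taking $\rho$ small proves (i). \qed

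\subsection{Laminations with a limit direction}

Let $t_1,t_2,\dots$ be independent and uniformly distributed on $\T$. In this subsection, probabilities and expectations refer to these variables. Viewing successive laminations as a martingale is a familiar device in the calculus of variations.

\begin{proposition}\label{forget}
Let $G_{j+1}=\Lam_{d_j,g_j}G_j$ for all large $j$. Suppose that the lines $\R d_j$ converge. Suppose also that, for every $I$, the law of $\sum_{I\le i<j}g_i(t_i)$ modulo $1$ tends to the uniform law as $j\to\infty$. Then $\max_\theta G_j(p,\theta)-\min_\theta G_j(p,\theta)\to0$ for every $p$.
\end{proposition}

Replacing $(d_j,g_j(s))$ by $(-d_j,g_j(-s))$ does not change the lamination, so we may assume that $d_j\to d$. By \eqref{between}, $H_j^-:=\min_\theta G_j(\cdot,\theta)$ is nondecreasing in $j$ and $H_j^+:=\max_\theta G_j(\cdot,\theta)$ is nonincreasing. Their limits $H^-\le H^+$ are $L$-Lipschitz and coercive.

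\begin{lemma}\label{mart}
Let $p\in\R^n$, $b>0$ and $\mu\in\R$.
\begin{enumerate}[(a)]
\item If $H^-(p)<\mu<H^-(p+bd)$, then $H^+(p+sd)\le\mu$ for some $s\in[0,b]$.
\item If $H^+(p)>\mu>H^+(p+bd)$, then $H^-(p+sd)\ge\mu$ for some $s\in[0,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a). Let $K$ bound the norm on the set $\{h_*\le h^*(p)\}$, and let $\rho>0$ be small. Choose $j_0$ such that
\[
|d_j-d|\le\rho^2\quad\text{and}\quad H_j^-(p+bd)>\mu+2L\rho\qquad\text{for } j\ge j_0 .
\]
Then choose $j_0<j_1<\dots<j_N=:J$, with $N\ge\rho^{-5}$, so that each block sum $\sum_{j_{l-1}\le j<j_l}g_j(t_j)$ falls in every arc of length $2\rho$ with probability greater than $\rho$.

\medskip\noindent\textbf{Step 1: a martingale.}
Put $p_J=p$, and choose $\vartheta_J$ with $E:=G_J(p,\vartheta_J)=H_J^-(p)<\mu$. For $j=J-1,\dots,j_0$, let $w_j$ solve the cell problem \eqref{cell} that defines $G_{j+1}(p_{j+1},\vartheta_{j+1})$, and set
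\[
p_j:=p_{j+1}+w_j'(t_j)\,d_j,\qquad\vartheta_j:=\vartheta_{j+1}+g_j(t_j).
\]
We can choose $w_j$ as a Borel function of $(p_{j+1},\vartheta_{j+1})$, because the solutions vanishing at $0$ form nonempty compact sets with closed graph. A Lipschitz viscosity solution satisfies its equation almost everywhere. So, almost surely, $G_j(p_j,\vartheta_j)=E$ for all $j$, and hence $|p_j|\le K$. Since $w_j'$ has mean zero, $(p_j)$ is a martingale as $j$ decreases. Thus
\begin{equation}\label{var}
\sum_j\EE|p_j-p_{j+1}|^2\le K^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: confinement.}
Write $p_j=p+s_jd+p_j^\perp$ with $p_j^\perp\cdot d=0$. Then $|p_j^\perp-p_{j+1}^\perp|\le\rho^2|p_j-p_{j+1}|$. By \eqref{var} and Doob's inequality, the event $\mathcal A=\{\max_j|p_j^\perp|\le\rho\}$ has probability at least $1-K^2\rho^2$.

We claim that, almost surely on $\mathcal A$, $s_j<b$ for all $j$. This holds for $j=J$. Suppose that $s_{j+1}<b$ and $|p_{j+1}^\perp|\le\rho$. Let $r>0$ be such that $p^*=p_{j+1}+rd_j$ satisfies $(p^*-p)\cdot d=b$. Then $r\le2(b+2K)$, so $|p^*-p-bd|\le\rho+r\rho^2\le2\rho$. Consequently $G_j(p^*,\theta)>\mu>E$ for every $\theta$.

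Since $w_j$ is a subsolution, $s\mapsto w_j(s)-rs$ has no local maximum. This function tends to $-\infty$ at $+\infty$, so it is nonincreasing. Hence $w_j'\le r$ almost everywhere, and equality is excluded because $G_j(p^*,\cdot)\ne E$. This gives $s_j<b$, and the claim follows.

\medskip\noindent\textbf{Step 3: a block where the martingale hardly moves.}
By \eqref{var}, there is a block with endpoints $i'=j_{l-1}$ and $i=j_l$ such that $\EE|p_{i'}-p_i|^2\le K^2\rho^5$. Let $\mathcal B$ be the event that the conditional probability of $\{|p_{i'}-p_i|>\rho\}$, given $(t_j)_{j\ge i}$, is at most $\rho$. Two applications of Markov's inequality show that $\mathcal B$ has probability at least $1-K^2\rho^2$.

The block sum $\vartheta_{i'}-\vartheta_i$ is independent of $(t_j)_{j\ge i}$. So on $\mathcal B$, for every $\theta$, the inequalities $|\vartheta_{i'}-\theta|\le\rho$ and $|p_{i'}-p_i|\le\rho$ hold together with positive conditional probability. Hence $|G_{i'}(p_i,\theta)-E|\le2L\rho$ for every $\theta$. In particular, $H^+(p_i)\le\mu+2L\rho$ almost surely on $\mathcal B$.

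Finally, $\EE s_i=0$ and $|s_i|\le2K$, so $s_i\ge-\rho$ with probability at least $\rho/(2K+\rho)$. For small $\rho$ this exceeds $2K^2\rho^2$, so this event meets $\mathcal A\cap\mathcal B$ with positive probability. We obtain a point within $2\rho$ of the segment $[p,p+bd]$ at which $H^+\le\mu+2L\rho$. Letting $\rho\to0$ proves (a).

\medskip
For (b), require $H_j^+(p+bd)<\mu-2L\rho$ for $j\geq j_0$, and start from $E=H_J^+(p)>\mu$. In Step 2 we now have $G_j(p^*,\cdot)<E$. Since $w_j$ is a supersolution, $w_j(s)-rs$ has no local minimum. It tends to $+\infty$ at $-\infty$, so it is again nonincreasing. Step 3 gives $H^-(p_i)\ge\mu-2L\rho$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forget}]
Suppose that $H^-(p)<\mu_1<\mu_2<H^+(p)$. By coercivity, there is a smallest $b>0$ with $H^-(p+bd)\ge\mu_2$. Lemma \ref{mart}(a) gives $s\in[0,b]$ with $H^+(p+sd)\le\mu_1$, and necessarily $0<s<b$. Lemma \ref{mart}(b), applied with $s$ and $\mu_2$, gives $s'\in[0,s]$ with $H^-(p+s'd)\ge\mu_2$. This contradicts the choice of $b$. Hence $H^-=H^+$.
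\end{proof}

\subsection{At most one Liouville direction}

We now prove Theorem \ref{main}(ii). In this subsection, constants may also depend on $F$.

\medskip\noindent\textbf{Step 1: reduction to a sum of plane waves.}
Since $F$ has mean zero and is a gradient along orbits,
\[
F(z)=\sum_{k\ne0}2\pi i\,c_k\,e(k\cdot z)\,\lambda(k),\qquad|c_k|\,|\lambda(k)|\le\psi(|k|)^2,
\]
for some scalars $c_k$ and some rate $\psi$. Call $k=(m,q)$ \emph{resonant} if it is primitive, $q\ge1$ and $|\lambda(k)|\le\psi(|k|)$. If $k$ is not an integer multiple of a resonant vector, then $|\lambda(k)|\ge\min(1,\psi(|k|))$, so $|c_k|\le C\psi(|k|)$. The sum $\Psi(z)$ of $c_ke(k\cdot z)$ over these $k$ is therefore smooth. The change of variable $\theta\mapsto\theta-\Psi(z)$ removes these modes from $F$, preserves $\PP$, and keeps $H$ Lipschitz. The multiples of finitely many resonant vectors can be removed in the same way.

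There are infinitely many resonant vectors, since otherwise we could reduce to $F=0$, which is not ergodic. So we may assume that $F$ has the form \eqref{waves}, where the $k_j=(m_j,q_j)$ are resonant, $q_j$ is strictly increasing, and $r_j:=q_j\psi(q_j)\le1/2$. Note that $\sum r_j^{1/3}<\infty$. Every limit point of the lines $\R d_j$ is a Liouville direction, so these lines converge.

\medskip\noindent\textbf{Step 2: separation of scales.}
We have $|\lambda_j|\le\psi(q_j)$ and $\gamma_j\le2\pi\sum_{|k|\ge q_j}\psi(|k|)^2\le C\psi(q_j)$. The vector
\[
q_{j+1}\lambda_j-q_j\lambda_{j+1}=q_{j+1}m_j-q_jm_{j+1}
\]
is integer and nonzero, and $q_j|\lambda_{j+1}|\le1/2$. Therefore
\begin{equation}\label{scales}
1/\psi(q_j)\le P_j\le2q_{j+1},\qquad P_j\gamma_{j+1}\le Cr_{j+1}.
\end{equation}
It follows that $q_i\|g_i'\|_\infty\le q_iP_i\gamma_i\le Cr_iq_{i+1}$ and $q_{j-1}/q_j\le2r_{j-1}$. Hence, for $j\ge2$,
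\begin{equation}\label{delta}
\delta_j:=\frac1{q_j}\Big(1+\sum_{i<j}q_i\|g_i'\|_\infty\Big)\le Cr_{j-1}.
\end{equation}

\medskip\noindent\textbf{Step 3: ergodicity gives equidistribution.}
Fix an integer $l\ne0$ and let $\chi_j=e(l\theta_j)$. These functions have mean zero, and $|\chi_j\circ\tau_x-\chi_j|\le2\pi|l|\gamma_j|x|$. Every weak limit point in $L^2(\PP)$ is thus invariant with mean zero. By ergodicity, $\chi_j\to0$ weakly.

For $j\ge I$, the function $E_j:=\chi_I\bar\chi_j=e(l\sum_{I\le i<j}g_i(k_i\cdot z))$ is $2\pi|l|q_j\delta_j$-Lipschitz in the last coordinate of $z$. In the integral of $E_{j+1}=E_j\,e(lg_j(k_j\cdot z))$, shift this coordinate by $s/q_j$ and average over $s\in[0,1]$. We get
\[
\Big|\int E_{j+1}-\int E_j\int_\T e(lg_j)\Big|\le2\pi|l|\delta_j .
\]
Since $E_I=1$ and $\int E_j\to0$, this yields
\[
\prod_{i\ge I}\Big|\int_\T e(lg_i)\Big|\le2\pi|l|\sum_{i\ge I}\delta_i .
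\]
The left side is nondecreasing in $I$, and the right side tends to $0$ by \eqref{delta}. So the product vanishes for every $I$ and every $l\neq0$. This is the equidistribution assumption of Proposition \ref{forget}.

\medskip\noindent\textbf{Step 4: removing the variable $z$.}
Fix a large $J$, and set
\[
\tilde H(p,z,\theta):=H\Big(p,z,\theta+\sum_{i<J}g_i(k_i\cdot z)\Big),\qquad By:=\Big(y,-\frac{m_J\cdot y}{q_J}\Big).
\]
The function $\tilde H$ is $Lq_J\delta_J$-Lipschitz in the last coordinate of $z$. Since $Ax=Bx+(0,\lambda_J\cdot x/q_J)$, we have $H(p,\tau_x\omega)=G(p,x,x)$, where
\[
G(p,y,x):=\tilde H\big(p,\ z+By+(0,\lambda_J\cdot x/q_J),\ \theta_J(\tau_x\omega)\big).
\]
This function is $q_J\Z^n$-periodic in $y$. Its Lipschitz constant in $x$ is at most $L(\delta_J|\lambda_J|+\gamma_J)\le C\psi(q_J)$.

Let $\hat H(p,z,\theta)$ be the effective Hamiltonian of $y\mapsto\tilde H(p,z+By,\theta)$, and put $G_J(p,\theta):=\hat H(p,0,\theta)$. The function $\hat H$ is invariant under the translations $z\mapsto z+By$. Because $k_J$ is primitive, such a translation brings any $z$ to a point $(0,\zeta)$ with $0\le\zeta\le1/q_J$. Hence $|\hat H(p,z,\theta)-G_J(p,\theta)|\le L\delta_J$. Lemma \ref{avg}, with $\ell=q_Jr_J^{-2/3}$, and the comparison principle now give
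\[
|u-u_J|\le Cq_Jr_J^{-2/3}+C\big(r_J^{1/3}+\delta_J\big)t ,
\]
where $u_J$ is defined by \eqref{uj}.

\medskip\noindent\textbf{Step 5: conclusion.}
For $j\ge J$, let $G_{j+1}=\Lam_{d_j,g_j}G_j$. By Step 4, \eqref{step}, \eqref{scales} and \eqref{delta}, for every $j\ge J$,
\[
\limsup_{T\to\infty}\ \sup_\omega\frac{|u-u_j|(0,T,\omega)}T\le\eta_J:=C\sum_{i\ge J-1}r_i^{1/3}.
\]
By comparison, $-H_j^+(p_0)\le u_j(0,T,\omega)/T\le-H_j^-(p_0)$. Letting $j\to\infty$ and using Proposition \ref{forget}, we obtain
\[
\limsup_{T\to\infty}\ \sup_\omega\frac{u(0,T,\omega)}T-\liminf_{T\to\infty}\ \inf_\omega\frac{u(0,T,\omega)}T\le2\eta_J .
\]
Since $\eta_J\to0$, this proves (ii). \qed

\subsection{Media of dimension at most $n+1$}

We prove Theorem \ref{dim}. Its last assertion follows from the first and from Theorem \ref{main}(i). If $\dim\Omega=n$, then $\Omega$ is a single orbit and the medium is periodic. Let $\dim\Omega=n+1$. We adapt Ishii's argument \cite{I00}, with a transverse flow in place of almost periods.

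Let $X_1,\dots,X_n$ be the vector fields generating $\tau$, and contract the volume form with all of them. The resulting $1$-form $\beta$ vanishes nowhere, and its kernel is the tangent space to the orbits. It is closed by Cartan's formula, because the $X_i$ commute and preserve the volume. Choose a smooth vector field $Y$ with $\beta(Y)=1$. Its flow $\phi_s$ preserves $\beta$, so it maps orbits to orbits. Lifting to $\R^n$, we find for each $\omega$ and small $s$ a smooth map $\Xi:\R^n\to\R^n$ such that
\[
\phi_s(\tau_x\omega)=\tau_{\Xi(x)}\phi_s(\omega),\qquad\Xi(0)=0,\qquad\|D\Xi-\mathrm{Id}\|_\infty\le C|s| .
\]
Here $C$ may depend on the medium.

For $0<\delta\le1$, the bounded solution of $\delta w+H(p_0+Dw,\tau_x\omega)=0$ has the form $x\mapsto w^\delta(\tau_x\omega)$. It is $C$-Lipschitz in $x$, and $|\delta w^\delta|\le C$. By the change of variable $\Xi$, the function $x\mapsto w^\delta(\phi_s\tau_x\omega)$ solves the same equation up to an error $C|s|$. Comparison gives
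\[
|\delta w^\delta(\phi_s\omega)-\delta w^\delta(\omega)|\le C|s| .
\]
The family $(\delta w^\delta)$ is therefore equicontinuous on $\Omega$. Each of its limit points as $\delta\to0$ is continuous and invariant. It is then constant, because $\PP$ is ergodic and has full support. So $\max\delta w^\delta-\min\delta w^\delta\to0$. Comparing $u$ with $p_0\cdot x+w^\delta(\tau_x\omega)+ct$, where $c$ is either of these extrema, we get
\[
T\min\delta w^\delta-2\|w^\delta\|_\infty\le u(0,T,\omega)\le T\max\delta w^\delta+2\|w^\delta\|_\infty .
\]
Hence $u(0,T,\cdot)/T$ converges uniformly to a constant. \qed

\section{An example without correlation between distant points}

The medium of \cite{Z17} is polynomially mixing of order one, whereas that of Theorem \ref{main}(i) relies on Liouville frequencies. With one more dimension there is an explicit example that needs no arithmetic condition and whose covariance has compact support.

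Let $n=2$ and let $a$ be any irrational number. To $(\xi,\theta)\in\T^2\times\T$ associate the phase
\[
Q(k):=ak_1k_2+\xi\cdot k+\theta,\qquad k=(k_1,k_2)\in\Z^2 .
\]
Translating $Q$ by $m\in\Z^2$ replaces $(\xi,\theta)$ by $(\xi_1+am_2,\ \xi_2+am_1,\ Q(m))$. This action of $\Z^2$ on $\T^3$ is ergodic. Indeed, a character that involves $\theta$ has infinitely many pairwise orthogonal translates, so an invariant $L^2$ function depends only on $\xi$; and the rotations of $\xi$ are ergodic. The suspension $\Omega=(\R^2\times\T^3)/\Z^2$ is thus a smooth medium of dimension five. We write its points as $\omega=(y,\xi,\theta)$ with $y\in[0,1)^2$.

Let $\chi\ge0$ be smooth and supported in $(-1,1)$, with $\sum_{i\in\Z}\chi(\cdot-i)=1$. Define a smooth function $V:\Omega\to[1,2]$ by
\[
V(\tau_x\omega):=\sum_{k\in\Z^2}\chi(x_1+y_1-k_1)\,\chi(x_2+y_2-k_2)\,f(Q(k)).
\]

\begin{theorem}
The variables $V(\tau_x\omega)$ and $V(\tau_{x'}\omega)$ are uncorrelated when $|x-x'|_\infty\ge2$. For $H=h_0-V$ and $p_0=0$,
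\[
\liminf_{\epsilon\to0}u^\epsilon(0,1,\omega)=1\quad\text{and}\quad\limsup_{\epsilon\to0}u^\epsilon(0,1,\omega)=2\qquad\PP\text{-almost surely}.
\]
\end{theorem}

\begin{proof}
The variables $Q(k)$ are uniform and pairwise independent. Given $y$, the sums defining $V(\tau_x\omega)$ and $V(\tau_{x'}\omega)$ have mean $3/2$ and involve disjoint sets of indices. This proves the first assertion.

For the second, we show that the segments planted in \cite{Z17} are already present in this medium. Fix $\omega$ and a small $\eta>0$, and let $c=1+20\eta$. Let $q$ be the denominator of a convergent of $a$. Every arc of length $4/q$ contains a point $ak_2$ with $0\le k_2<q$. So we can choose such a $k_2$ with $ak_2+\xi_1\in[1/q,5/q]$ modulo $1$. This number is the increment of $Q$ along row $k_2$. Hence $Q(k_1,k_2)$ is within $5/q$ of $1/2$ for some $0\le k_1\le q$. It stays within $5\eta+10/q$ of $1/2$ for $\eta q+1$ steps on either side. Since $f$ is $\pi$-Lipschitz, for large $q$ the potential is at most $c$ on the horizontal segment of half-length $\eta q$ centered at $x^*=k-y$. Note that $|x^*|\le2q$.

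As in \cite{Z17}, the function $ct+|x_2-x_2^*|$ is a supersolution in the ball $|x-x^*|<\eta q$. Off the segment, this is the inequality $c+1\ge V$. On the segment, it follows from $c\ge V$ and $h_0(0,\cdot)\ge0$. Since $h_0$ is $2$-Lipschitz, finite speed of propagation gives $u(x^*,T,\omega)\le cT$ for $T=\eta q/2$.

As $u$ is $C$-Lipschitz, the bound $u(x,T,\omega)\le(c+\eta)T$ holds on a fraction of the ball $|x|\le3q$ that is bounded below independently of $q$ and $\omega$. By stationarity, $\PP(u(0,T,\cdot)\le(c+\eta)T)$ is bounded below along a sequence $T\to\infty$. So the almost sure constant $\liminf_Tu(0,T,\omega)/T$ is at most $1+21\eta$.

Exchanging rows and columns, and replacing the phase $1/2$ by $0$, we find vertical segments on which $V\ge2-20\eta$. The subsolution $(2-20\eta)t-|x_1-x_1^*|$ then shows that the upper limit is at least $2-21\eta$. Since $t\le u\le2t$ and $\eta$ is arbitrary, the proof is complete.
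\end{proof}

The criterion of Theorem \ref{main} concerns the actions \eqref{action} only. We do not know a characterization of all the smooth media on which every Hamiltonian homogenizes.

\end{document}
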